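\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\title{Growth and Cohomology of Braided Exterior Algebras}
\author{Claude}
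\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relations and higher syzygies of Woronowicz's exterior algebra
of a complex crossed module over a finite group. We prove that their number
grows at least at the exponential rate of the algebra itself. It follows that
such an algebra can have finitely generated cohomology, and in particular can
be Koszul, only if it has polynomial growth. The results hold for all complex
Nichols algebras over finite groups and use no classification. They fail for
generic braidings. The proof rests on a trace formula for the rotation action
on the intersection cohomology of configuration spaces.

\medskip\noindent
{\em 2020 Mathematics Subject Classification:} 16T05, 16E40, 16P90, 58B32, 55N33
\end{abstract}

\section*{Introduction}

Woronowicz extended a bicovariant first order differential calculus to higher
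orders by dividing the tensor algebra of one-forms by the kernel of a braided
antisymmetrizer \cite{Wor}. Bespalov and Drabant carried this construction
over to braided abelian categories and showed that it produces differential
Hopf algebras with a universal property \cite{BD}. The algebra $V^\wedge$ of
invariant forms is now usually called a Nichols algebra, after \cite{Nic}.
Its definition gives little information about its relations. Bespalov and
Drabant point out that at roots of unity the quadratic relations need not
suffice. One would like to know how many relations, and how many syzygies
among them, are needed. These numbers are the dimensions of the spaces
$\Tor^{V^\wedge}_{i,n}(\CC,\CC)$, where $i$ is the homological degree and $n$
is the degree of forms.

For a generic braiding they can be very small although the algebra is large.
For instance, a generic multiple of the tensor transposition yields a free
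algebra \cite{Zag}. At roots of unity most of what is known concerns
finite-dimensional algebras. There the cohomology is expected to be finitely
generated \cite{EO}, and this has been proved in many cases
\cite{GK,MPSW,SV,AAPW}. But exterior algebras over finite groups are often
infinite-dimensional. This was recently shown for the transpositions of $S_n$,
$n\ge6$ \cite{AAHLRV}. The related Fomin--Kirillov algebras are not Koszul for
$n\ge3$ \cite{Roo}. The cohomology of Nichols algebras over finite groups also
enters the study of Hurwitz spaces \cite{ETW,Cha}. We know of no earlier
general lower bound for it in terms of the growth of the algebra.

We prove such a bound. For every finite-dimensional complex crossed module $V$
over a finite group such that $V^\wedge$ grows exponentially,
\[
 \limsup_{n\to\infty}\Big(\sum_i\dim\Tor^{V^\wedge}_{i,n}(\CC,\CC)\Big)^{1/n}
 \ \ge\ \limsup_{n\to\infty}\big(\dim V^\wedge_n\big)^{1/n}.
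\]
So the generic picture of a large algebra with a small resolution never occurs
over a finite group. As a consequence we obtain a partial converse to the
finite generation conjecture: if the cohomology ring of $V^\wedge$ is finitely
generated, then $V^\wedge$ has a rational Hilbert series and finite, integral
Gelfand--Kirillov dimension. The module $V$ may be simple and the group may be
non-solvable.

The theorem falls short of what one would most like to know. It bounds all
syzygies together and does not show that the growth already occurs for $i=2$.
It therefore does not decide which exterior algebras are finitely presented.

The usual Euler characteristic of $\Tor$ cannot give the bound. Its generating
function is the reciprocal $f$ of the Hilbert series, and a pole of the Hilbert
series is merely a zero of $f$. We use a second Euler characteristic, that of
the quotient of a configuration space by rotations and dilations. It is still
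bounded in terms of $\Tor$, but its generating function has the main term
$f\log f$, which is singular at a zero of $f$.

The description of $\Tor$ by intersection cohomology is due to Kapranov and
Schechtman \cite{KS}, and goes back to \cite{BFS} for quantum groups.
Logarithmic formulas of the same shape as ours are known for the Euler
characteristics of cyclic homology \cite{Igu} and of moduli spaces of pointed
curves \cite{Get,Gor}. Our sum over symmetric configurations follows the
method of \cite{Gor}. What is added here is the formula with these braided
coefficients, a uniform estimate of its remainder, and a positivity argument
which shows that the singularity cannot cancel.

The article has four chapters. Chapter \ref{prelim} fixes the notation for
crossed modules and their Grothendieck algebra. In Chapter \ref{complexes} we
recall the theorem of Kapranov and Schechtman, introduce the second Euler
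characteristic and bound it. Chapter \ref{trace} computes it. In Chapter
\ref{growth} we prove the main theorem and derive its consequences. The
appendix lists the facts from sheaf theory which we use.

\section{Preliminaries and Notations}\label{prelim}

All vector spaces are complex, and $G$ is a finite group. A crossed module, or
Yetter--Drinfeld module, is a finite-dimensional $G$-module
$X=\bigoplus_{g\in G}X_g$ with $hX_g=X_{hgh^{-1}}$. Crossed modules form a
braided category $\C$ with braiding
\[
 \Psi(x\otimes y)=gy\otimes x\qquad(x\in X_g).
\]
They are the modules over the semisimple algebra $D(G)$ spanned by the
elements $h\,p_g$, where $p_g$ acts as the projection onto $X_g$. In particular
$\C$ is semisimple with finitely many simple objects.

\begin{definition}[\cite{Wor,BD}]
Let $V\in\C$. The braid group on $n$ strands acts on $V^{\otimes n}$ through
$\Psi$. For $w\in S_n$ let $\Psi_w$ be the operator of the positive braid
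given by a reduced expression of $w$. The exterior algebra of $V$ is the
quotient
\[
 V^\wedge=\bigoplus_{n\ge0}V^{\otimes n}\Big/
 \ker\sum_{w\in S_n}(-1)^{\ell(w)}\Psi_w
\]
of the tensor algebra.
\end{definition}

Thus $V^\wedge$ is the Nichols algebra of $(V,-\Psi)$. Tensoring $V$ with the
odd line, a crossed module over $\ZZ/2$, changes the sign of the braiding.
Hence the algebras $V^\wedge$ are exactly the Nichols algebras of crossed
modules over finite groups.

We fix $V$ and write $\Tor_{i,n}=\Tor^{V^\wedge}_{i,n}(\CC,\CC)$. The reduced
bar complex shows that this is an object of $\C$ which vanishes for $i>n$. Put
$b_n=\sum_i\dim\Tor_{i,n}$ and
\[
 \gamma(V)=\max\Big\{1,\limsup_n(\dim V^\wedge_n)^{1/n}\Big\},\qquad
 \beta(V)=\max\Big\{1,\limsup_n b_n^{1/n}\Big\}.
\]
The number $b_n$ counts the generators of degree $n$ in a minimal free
resolution of the trivial module.

\subsection*{The Twist}

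The map $v\mapsto gv$, $v\in V_g$, is an automorphism of finite order of the
crossed module $V$. Replace $G$ by its product with a finite cyclic group
whose generator $\omega$ acts on $V$ as the inverse of this map, and keep the
grading of $V$. This changes neither the braiding of $V$ nor the algebra
$V^\wedge$. We may therefore assume that $G$ contains a central element
$\omega$ such that the natural automorphism
\[
 \tau_X(x)=\omega g\,x\qquad(x\in X_g)
\]
is the identity on $V$. A direct calculation gives
$\tau_{X\otimes Y}=\Psi^2\circ(\tau_X\otimes\tau_Y)$. By induction the full
twist of the braid group acts on $V^{\otimes n}$ as $\tau_{V^{\otimes n}}$.
Let $m$ be the exponent of $G$. Then $\tau^m=1$.

\subsection*{The Grothendieck Algebra}

Let $\K=K_0(\C)\otimes\CC$, with the Hermitian form for which the classes of
simple objects are orthonormal. Then $\|[X]\|\le\dim X$ for every object $X$.
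The algebra $\K$ is commutative, and multiplication by $[X^*]$ is adjoint to
multiplication by $[X]$. So all multiplication operators are normal, and
\begin{equation}\label{idempotents}
 \K=\bigoplus_\chi\CC\,\epsilon_\chi
\end{equation}
with mutually perpendicular idempotents $\epsilon_\chi$. Here $\chi$ runs
through the characters of $\K$, one of which is $\dim$.

For an endomorphism $\phi$ of $N\in\C$ put
\[
 \Tr(\phi)=\sum_{X\text{ simple}}\tr\big(\phi\,|\Hom_\C(X,N)\big)\,[X]\in\K .
\]
For a cohomologically graded object we write $[N]=\sum_k(-1)^k[N^k]$ and
$\Str(\phi)=\sum_k(-1)^k\Tr(\phi\,|N^k)$. Let $\Pi$ be the orthogonal
projection of $\K$ onto the span of the simple objects $X$ with $\tau_X=1$.
Since $\tau$ acts on a simple object as an $m$-th root of unity,
\begin{equation}\label{average}
 \frac1m\sum_{s=0}^{m-1}\Str(\tau_N^s)=\Pi[N].
\end{equation}

Finally we define two elements of $\K[[t]]$,
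\[
 h(t)=\sum_n[V^\wedge_n]\,t^n,\qquad
 f(t)=\sum_nf_nt^n,\quad f_n=\sum_i(-1)^i[\Tor_{i,n}].
\]
The Euler characteristic of the reduced bar complex is $\sum_i(1-h)^i$. Hence
\begin{equation}\label{inverse}
 f(t)\,h(t)=1 .
\end{equation}
We write $\log f=\sum_{k\ge1}\frac{(-1)^{k-1}}k(f-1)^k=\sum_{b\ge1}\ell_bt^b$.

\section{Exterior Algebras and Intersection Complexes}\label{complexes}

Let $\Sym^n\CC\cong\CC^n$ be the space of effective divisors of degree $n$ on
$\CC$, stratified by the multiplicities of the points. We denote the divisor
$n\cdot[0]$ by $0$. The braid group action on $V^{\otimes n}$ defines a local
system $\LL_n$ on the open stratum. Let
\[
 \F_n=j_{!*}\big(\LL_n[n]\big)
\]
be its intermediate extension to $\Sym^n\CC$. The braid group commutes with
$D(G)$. So $\F_n$ is a direct sum of terms $X\otimes\F_n^X$, with $X\in\C$
simple and $\F_n^X$ an ordinary perverse sheaf, and all its cohomology groups
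are objects of $\C$.

\begin{theorem}[Kapranov--Schechtman {\cite[\S3.3]{KS}}]\label{KS}
The stalk of $\F_n$ at $0$ satisfies $H^{-i}(\F_n)_0\cong\Tor_{i,n}$ in $\C$.
\end{theorem}

In \cite{KS} the Nichols algebra of a braiding corresponds to the braid group
action twisted by the sign. This sign cancels the one in the definition of
$V^\wedge$.

Let $W_0,\dots,W_d\subset\CC$ be disjoint open discs and $n=n_0+\dots+n_d$.
Then $\Omega=\prod_j\Sym^{n_j}W_j$ is open in $\Sym^n\CC$. Choose an isotopy
which lines the discs up along the real axis without turning them. It
identifies $\LL_n$ on the open stratum of $\Omega$ with the exterior product
of the $\LL_{n_j}$. By (A1) of the appendix,
\begin{equation}\label{factor}
 \F_n|_\Omega\cong\F_{n_0}\boxtimes\dots\boxtimes\F_{n_d}.
\end{equation}
In particular, if $D=\sum_jn_j[z_j]$ with distinct points $z_j$, then
\begin{equation}\label{stalk}
 [H^*(\F_n)_D]=\prod_jf_{n_j}.
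\end{equation}

\subsection*{Rotations}

Let $s\in T=\RR/m\ZZ$ act on $\Sym^n\CC$ as the rotation $e^{2\pi is}$. On the
open stratum a rotation through $2\pi$ traces out the full twist. So the
monodromy of $\LL_n$ along a $T$-orbit is $\tau^m=1$. By (A3), $\F_n$ is
$T$-equivariant. We write
\[
 \rho_s:H^*(\F_n)_D\longrightarrow H^*(\F_n)_{e^{2\pi is}D}
\]
for the action of $s$. It is the parallel transport along the path
$e^{2\pi i\sigma}D$, $0\le\sigma\le s$. The automorphisms $\rho_1$ and $\tau$
of $\F_n$ agree on the open stratum, hence everywhere.

\begin{lemma}\label{resonant}
Every $\rho_s$ acts as the identity on $H^*(\F_n)_0$. In particular $\tau$ is
the identity on $\Tor_{i,n}$, and $\Pi f=f$.
\end{lemma}

\begin{proof}
For $D=0$ the path is constant. Now take $s=1$ and apply Theorem \ref{KS}.
\end{proof}

For $n\ge1$ let $\Sigma_n$ be the compact set of divisors whose outermost
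point lies on the unit circle. Every $D\in\Sigma_n$ has a finite stabilizer
$T_D$, and
\[
 \Sigma_n/T=(\Sym^n\CC\setminus0)/\CC^*
\]
is a weighted projective space of dimension $n-1$. The second Euler
characteristic announced in the introduction is
\begin{equation}\label{def-e}
 e_n=\int_{\Sigma_n/T}\big[H^*(\F_n)_D^{T_D}\big]\,d\chi\ \in\K .
\end{equation}
The integral is taken with respect to the topological Euler characteristic,
see (A4).

\begin{proposition}\label{gysin}
For all $n\ge1$ one has $\|e_n\|\le6n\,b_n$.
\end{proposition}

\begin{proof}
Choose a $G$-invariant inner product on $V$ for which the $V_g$ are
perpendicular. Then $\Psi$ is unitary, so the dual of $\LL_n$ is its complex
conjugate. The Verdier dual of $\F_n$ is therefore the complex conjugate of
$\F_n$. Hence the costalk of $\F_n$ at $0$ has the same total dimension as the
stalk, namely $b_n$. By (A2),
\[
 \dim H^*(\Sigma_n,\F_n)\le2b_n .
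\]

Write $H^k_T=H^k_T(\Sigma_n,\F_n)$. The cohomology sheaves of $\F_n$ lie in
degrees $-n,\dots,0$, and $\Sigma_n/T$ has real dimension $2n-2$. The spectral
sequence in (A3) shows that $H_T^k$ vanishes unless $-n\le k\le2n-2$. Together
with (A4) it gives $e_n=\sum_k(-1)^k[H^k_T]$. The Gysin sequence yields
\[
 \dim H^k_T\le\dim H_T^{k-2}+\dim H^k(\Sigma_n,\F_n).
\]
By induction $\dim H^k_T\le2b_n$ for every $k$, and fewer than $3n$ values of
$k$ contribute.
\end{proof}

\section{A Trace Formula}\label{trace}

We compute $e_n$ by writing each space of invariants in \eqref{def-e} as an
average of traces. Rotations through multiples of $2\pi$ give the main term.
For the other rotations we need a bound which does not depend on their order.

\subsection*{Periodic Braids}

Let $s\in\QQ\cap[0,m)$ have denominator $d\ge2$ in lowest terms. Let $\mu_d$
be the set of $d$-th roots of unity. Rotating $\{0\}\cup\mu_d$ through the
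angle $2\pi s$ traces out a braid $\sigma_s$ on $d+1$ strands. Its permutation
fixes the strand at $0$ and is a $d$-cycle on the others. So $\sigma_s$ acts on
$Y\otimes Z^{\otimes d}$ for all $Y,Z\in\C$.

\begin{lemma}\label{periodic}
There is a constant $C_0$, depending only on $G$, with the following property.
For all $s$ as above, all simple $Y,Z\in\C$ and all integers $k_1,\dots,k_d$,
the operator
\begin{equation}\label{phi}
 \phi=\sigma_s\circ(1_Y\otimes\tau_Z^{k_1}\otimes\dots\otimes\tau_Z^{k_d})
\end{equation}
satisfies $\|\Tr\phi\|\le C_0$.
\end{lemma}

\begin{proof}
Let $N=Y\otimes Z^{\otimes d}$. The coefficient of $[X]$ in $\Tr\phi$ is the
ordinary trace on $N$ of $\phi$ times a central idempotent of $D(G)$, divided
by $\dim X$. So it suffices to bound $\tr(u\,p_g\,\phi\,|N)$ for $u,g\in G$.

Write $N=\bigoplus_{\mathbf g}N_{\mathbf g}$, where
$N_{\mathbf g}=Y_{g_0}\otimes Z_{g_1}\otimes\dots\otimes Z_{g_d}$ for
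$\mathbf g\in G^{d+1}$. On each summand $p_g$ is $0$ or $1$. The operator
$u\phi$ permutes the summands, by the Hurwitz action of $\sigma_s$ on
$G^{d+1}$ followed by conjugation with $u$. On a summand which it preserves,
$u\phi$ applies an element of $G$ to each tensor factor and permutes the last
$d$ factors by a $d$-cycle. Its trace there equals
$\tr(u_0|Y_{g_0})\tr(u_1|Z_{g_1})$ for certain $u_0,u_1\in G$. This has
absolute value at most $\dim Y\dim Z$.

It remains to count the fixed tuples $\mathbf g$. Let
$P_d=\CC^*\setminus\mu_d$ and identify $G^{d+1}$ with $\Hom(\pi_1P_d,G)$. Up to
conjugation, the Hurwitz action of $\sigma_s$ is induced by the rotation
$r=e^{2\pi is}$ of $P_d$. So a fixed tuple is a homomorphism which is conjugate
to its composite with $r_*$. Such a homomorphism extends to the fundamental
group $\pi_1P_d\rtimes\ZZ$ of the mapping torus of $r$.

Now $r$ generates the deck group of the unramified covering $P_d\to P_1$,
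$z\mapsto z^d$. Hence its mapping torus is a principal circle bundle over
$P_1=\CC\setminus\{0,1\}$. The fundamental group of such a bundle has three
generators. There are therefore at most $|G|^3$ fixed tuples, whatever $d$ is.
\end{proof}

Now let $s\in\QQ\cap[0,m)$ have any denominator $d\ge1$. The nonzero divisors
of degree $n$ fixed by $s$ are those of the form
\begin{equation}\label{fixed}
 D=a\,[0]+\sum_{j=1}^kn_j\sum_{z^d=w_j}[z],\qquad
 n=a+db,\quad b=n_1+\dots+n_k .
\end{equation}
Here $a\ge0$, $k\ge1$, $n_j\ge1$, and $(w_1,\dots,w_k)$ lies in the space $F_k$
of ordered $k$-tuples of distinct points of $\CC^*$.

\begin{lemma}\label{local}
The supertrace of $\rho_s$ on the stalk at \eqref{fixed} does not depend on
the $w_j$. For $d\ge2$ it equals
\[
 \varepsilon_{s,a,b}\,\Lambda_s(f_a,\ f_{n_1}\cdots f_{n_k}).
\]
Here $\varepsilon_{s,a,b}=\pm1$ depends only on $s,a,b$, and
$\Lambda_s:\K\times\K\to\K$ is a bilinear map with
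$\|\Lambda_s(y,z)\|\le C\|y\|\|z\|$. The constant $C$ depends only on $G$.
\end{lemma}

\begin{proof}
The stalks form a local system on the connected space $F_k$, and $\rho_s$ is
an automorphism of it. This proves the first assertion.

Let $d\ge2$ and $\zeta=e^{2\pi i/d}$. Take a small disc $W_0$ around $0$ and its
translates $W_j$ around $\zeta^{j-1}$, $1\le j\le d$. We may assume that all
$w_j$ are close to $1$. Then $D$ lies in
\[
 \Omega=\Sym^aW_0\times\prod_{j=1}^d\Sym^bW_j ,
\]
and $s$ maps $\Omega$ to itself.

The rotation through $2\pi s$ is homotopic to a composite of two motions.
First every disc is turned through $2\pi s$ about its own centre. Then the
discs are carried along $\sigma_s$ without being turned. In $\LL_n$ the first
motion induces $\rho_s$ on every factor. By the hexagon identities and the
naturality of $\Psi$, the second induces the action of $\sigma_s$ on the $d+1$
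factors. Under \eqref{factor} we thus obtain
\begin{equation}\label{cable}
 \rho_s=\varepsilon_{s,a,b}\;\sigma_s\circ(\rho_s\boxtimes\dots\boxtimes\rho_s)
\end{equation}
on the open stratum. Here $\sigma_s$ acts on complexes with the Koszul sign
rule, and $\varepsilon_{s,a,b}$ compensates for the shifts in $\LL_a[a]$ and
$\LL_b[b]$. Both sides are morphisms between intermediate extensions. By (A1)
they agree on all of $\Omega$.

Let $D_j$ be the part of $D$ in $W_j$, translated to $W_0$. Then
$D_j=\zeta^{j-1}D_1$. Put $Y=H^*(\F_a)_0$ and $Z=H^*(\F_b)_{D_1}$, and identify
$H^*(\F_b)_{D_j}$ with $Z$ by means of $\rho_{(j-1)/d}$. On $Y$ the operator
$\rho_s$ is the identity by Lemma \ref{resonant}. On the $j$-th copy of $Z$ it
becomes $\rho_{k_j}=\tau^{k_j}$ with $k_j=\lfloor s+(j-1)/d\rfloor$. So
\eqref{cable} acts on the stalk $Y\otimes Z^{\otimes d}$ as
$\varepsilon_{s,a,b}\,\phi$, with $\phi$ as in \eqref{phi}.

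Define $\Lambda_s$ on pairs of simple objects as $\Tr\phi$ for these $k_j$, and
extend it bilinearly. Lemma \ref{periodic} gives the bound. Now decompose $Y$
and $Z$ into simple objects, each lying in one cohomological degree. Since
$\phi$ permutes the copies of $Z$ by a $d$-cycle, a summand contributes to the
trace only if the same simple summand of $Z$ is chosen in all $d$ places. If
that summand has degree $q$, the Koszul sign is $(-1)^{q(d-1)}$ and the sign
in the supertrace is $(-1)^{qd}$. Their product is $(-1)^q$. Hence
$\Str\phi=\Lambda_s([Y],[Z])$. Finally $[Y]=f_a$ and
$[Z]=f_{n_1}\cdots f_{n_k}$ by \eqref{stalk}.
\end{proof}

\subsection*{The Formula}

\begin{theorem}\label{formula}
In $\K[[t]]$ one has
\[
 \sum_{n\ge1}e_nt^n=\Pi\big(f\log f\big)+\sum_{n\ge2}R_nt^n,
 \qquad
 \|R_n\|\le C\sum_{d\ge2}\ \sum_{a+db=n}\|f_a\|\,\|\ell_b\| .
\]
\end{theorem}

\begin{proof}
Averaging over the finite groups $T_D$ in \eqref{def-e} gives
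\[
 e_n=\sum_s\int_{\Sigma_n^s/T}
 \frac{\Str(\rho_s\,|H^*(\F_n)_D)}{|T_D|}\,d\chi .
\]
Here $s$ runs through the rational numbers in $[0,m)$ with denominator
$d\le n$, and $\Sigma_n^s$ is the fixed set of $s$.

Fix $s$, $a$ and $k$, and let $F_k^1\subset F_k$ be the subset where $w_1=1$.
It parametrizes $k-1$ distinct ordered points of $\CC\setminus\{0,1\}$. So its
Euler characteristic is $(-1)^{k-1}(k-1)!$. Formula \eqref{fixed} defines a map
\[
 \coprod_{n_1+\dots+n_k=b}F_k^1\longrightarrow\Sigma_n^s/T
\]
onto the set of orbits with the given $a$ and $k$. We count its fibre over the
orbit of $D$. Each of the $k!$ orderings of the $w_j$ gives a point of the
fibre, after rescaling the first point to $1$. Two orderings give the same
point exactly when they differ by a rotation which preserves the divisor
$\sum n_j[w_j]$. These rotations act freely on the orderings, and there are
$|T_D|/(md)$ of them. So the fibre has $k!\,md/|T_D|$ points. By (A4) and
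Lemma \ref{local},
\begin{equation}\label{sum}
 e_n=\sum_s\frac1{md}\sum_{a+db=n}\ \sum_{k\ge1}\frac{(-1)^{k-1}}k
 \sum_{n_1+\dots+n_k=b}\Str\big(\rho_s\,|H^*(\F_n)_D\big).
\end{equation}

For $d=1$ we have $s\in\{0,\dots,m-1\}$ and $\rho_s=\tau^s$. By
\eqref{average} and \eqref{stalk} these terms of \eqref{sum} add up to
$\sum_{a+b=n}\Pi(f_a\ell_b)$. This is the coefficient of $t^n$ in
$\Pi(f\log f)$.

For $d\ge2$, Lemma \ref{local} shows that $s$ contributes
\[
 \frac1{md}\sum_{a+db=n}\varepsilon_{s,a,b}\,\Lambda_s(f_a,\ell_b).
\]
At most $md$ values of $s$ have denominator $d$. This gives the estimate for
$R_n$.
\end{proof}

\section{Growth of the Cohomology}\label{growth}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every finite-dimensional complex crossed module $V$ over a finite group,
\[
 \beta(V)\ge\gamma(V).
\]
\end{theorem}

\begin{proof}
Suppose that $\beta=\beta(V)$ is smaller than $\gamma=\gamma(V)$. Put
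\[
 r=1/\gamma<1,\qquad r'=\min\{1/\beta,\sqrt r\},
\]
so that $r<r'<1$. Since $\|f_n\|\le b_n$, and by Proposition \ref{gysin}, the
series $f$ and $\sum e_nt^n$ converge for $|t|<r'$.

The series $h$ converges for $|t|<r$. By \eqref{inverse} none of the functions
$f_\chi=\chi(f)$ vanishes there. Hence $\log f=\sum\ell_bt^b$ converges for
$|t|<r$. For $0\le x<r'$ we have $x^2<r$, and Theorem \ref{formula} gives
\[
 \sum_n\|R_n\|x^n\le
 \frac C{1-x}\Big(\sum_a\|f_a\|x^a\Big)\Big(\sum_b\|\ell_b\|x^{2b}\Big)<\infty .
\]
It follows that $\Pi(f\log f)$ extends holomorphically from $|t|<r$ to
$|t|<r'$.

The series $1/f_{\dim}=\sum_n(\dim V^\wedge_n)t^n$ has radius of convergence
exactly $r$. So $f_{\dim}$ has a zero $t_0$ with $|t_0|=r$. Let $\nu_\chi\ge0$
be the order of $f_\chi$ at $t_0$, and put
$\nu=\sum_\chi\nu_\chi\epsilon_\chi$. Let $U$ be a small disc around $t_0$. On
the convex set $U\cap\{|t|<r\}$ we have
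\[
 \log f=\nu\log(t-t_0)+u(t),
\]
where $u$ is holomorphic on $U$. Therefore
$\Pi(\nu f(t))\cdot\log(t-t_0)$ extends holomorphically to $U$. The first
factor is holomorphic on $U$, while the logarithm is not meromorphic at $t_0$.
This forces
\[
 \Pi(\nu f(t))=0\qquad(t\in U).
\]

We take the inner product with $f(t)$. The projection $\Pi$ is self-adjoint,
and it fixes $f(t)$ by Lemma \ref{resonant}. With \eqref{idempotents} we obtain
\[
 0=\big\langle\Pi(\nu f(t)),f(t)\big\rangle
  =\big\langle\nu f(t),f(t)\big\rangle
  =\sum_\chi\nu_\chi\,|f_\chi(t)|^2\,\|\epsilon_\chi\|^2 .
\]
All terms are nonnegative and $\nu_{\dim}>0$. So $f_{\dim}$ vanishes on $U$,
hence identically. This contradicts $f_{\dim}(0)=1$.
\end{proof}

\subsection*{Finitely Generated Cohomology}

Let $E=\bigoplus_{i,n}\Tor_{i,n}^*$ be the bigraded Yoneda algebra
$\Ext_{V^\wedge}(\CC,\CC)$.

\begin{theorem}\label{fg}
Suppose that the algebra $E$ is finitely generated. Then the Hilbert series of
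$V^\wedge$ is a rational function whose poles are roots of unity. In particular
$V^\wedge$ has polynomial growth, and its Gelfand--Kirillov dimension is an
integer.
\end{theorem}

\begin{proof}
Regard $V^\wedge$ as a Hopf algebra in the category of crossed modules over
$G'=G\times\ZZ/2$. By \cite[\S3]{MPSW} the cohomology of such a Hopf algebra is
braided graded commutative. This means, after passing to the opposite algebra
if the convention for the Yoneda product requires it, that
\[
 xy=(-1)^{ij}(gy)\,x\qquad(x\in E^i_g,\ y\in E^j,\ g\in G').
\]
For such an $x$ it follows that $Ex=xE$ and that $x^{2m}$ is central.

Choose generators $x_1,\dots,x_p$ of positive degree which are homogeneous for
all three gradings. A word of length at least $2mp$ in the generators contains
some $x_j$ at least $2m$ times, and so lies in $x_j^{2m}E$. Hence $E$ is a
finite module over the central subalgebra generated by the $x_j^{2m}$.
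Therefore $b_n$ is bounded by a polynomial in $n$, and $f_{\dim}$ is rational.

By \eqref{inverse} the Hilbert series of $V^\wedge$ is rational. By Theorem
\ref{main} it converges in the unit disc. Since its coefficients are integers,
the theorems of Fatou and Kronecker show that its poles are roots of unity.
Thus $\sum_{k\le n}\dim V^\wedge_k$ is a nondecreasing quasi-polynomial for
large $n$, and the Gelfand--Kirillov dimension is its degree.
\end{proof}

\begin{corollary}
A complex Nichols algebra over a finite group which is Koszul, or whose
trivial module has a finite resolution by free modules of finite rank, has
polynomial growth.
\end{corollary}

\begin{proof}
In the first case $E$ is generated by $E^1=V^*$. In the second it is
finite-dimensional.
\end{proof}

\begin{corollary}
If $G$ is abelian and $E$ is finitely generated, then the root system of
$V^\wedge$ is finite.
\end{corollary}

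\begin{proof}
The braiding is of diagonal type. By \cite{AG} a complex Nichols algebra of
diagonal type with finite Gelfand--Kirillov dimension has a finite root system.
\end{proof}

Theorem \ref{main} can also be applied without knowing the growth of the
algebra beforehand.

\begin{example}
Let $V=\CC^N$ with $\Psi(x\otimes y)=q\,y\otimes x$. If $q$ is not a root of
unity, then $V^\wedge$ is free by the determinant formula of \cite{Zag}. So
$\dim V^\wedge_n=N^n$, while $b_n=0$ for $n\ge2$. Hence Theorems \ref{main}
and \ref{fg} fail for infinite groups.

Now let $q=e^{2\pi i/3}$. We claim that $\beta(V)>1$ for all $N\ge6$. Suppose
that $\beta(V)=1$. Then $\gamma(V)=1$ by Theorem \ref{main}, so
$F=f_{\dim}$ is holomorphic and has no zeros in the unit disc. The twist acts
in degree $n$ as $q^{n(n-1)}$. By Lemma \ref{resonant} the coefficients of $F$
in degrees $n\equiv2\pmod3$ vanish, that is,
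\[
 F(t)+qF(qt)+q^2F(q^2t)=0 .
\]
So the holomorphic function $g(t)=-qF(qt)/F(t)$ omits the values $0$ and $1$.
From $F=1-Nt+\cdots$ we get $|g(0)|=1$ and $|g'(0)|=\sqrt3\,N$. The sharp form
of Landau's theorem \cite{Hem} states that
\[
 |g'(0)|\le2|g(0)|\big(\big|\log|g(0)|\big|+A\big),\qquad
 A=\frac{\Gamma(1/4)^4}{4\pi^2}<4.38 .
\]
This gives $N\le5$ and proves the claim.
\end{example}

\begin{remark}
A bicovariant calculus on the functions on $G$ is given by a union
$c\subset G\setminus\{1\}$ of conjugacy classes, and $V$ is then spanned by
$c$. The local system $\LL_n$ is that of the Hurwitz covering with fibre $c^n$.
So $b_n$ is the sum of the intersection Betti numbers of the normalization of
$\Sym^n\CC$ in this covering. Theorem \ref{main} says that these sums grow at
least at the exponential rate of the number of independent invariant
$n$-forms.
\end{remark}

We have not determined in which homological degrees the classes of Theorem
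\ref{main} lie, and we have not proved the opposite inequality
$\beta(V)\le\gamma(V)$. We expect that $\Tor_2$ alone grows at the rate
$\gamma(V)$. This would imply that no exterior algebra of exponential growth
over a finite group is finitely presented.

\appendix
\section{Appendix}

We list the standard facts used above. For (A1), (A2) and (A4) see \cite{Dim},
and for (A3) see \cite{BL}.

\begin{itemize}
\item[(A1)] Intermediate extension is fully faithful. It commutes with
restriction to open subsets, with exterior products and with Verdier duality.

\item[(A2)] Let $\F$ be a constructible complex on an open cone with vertex
$0$ and compact base $\Sigma$, and suppose that the strata are stable under
dilations. Let $i$ be the inclusion of the vertex. Then there is a
distinguished triangle $i^!\F\to i^*\F\to R\Gamma(\Sigma,\F)$. The costalk
$i^!\F$ is dual to the stalk of the Verdier dual of $\F$.

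\item[(A3)] Let $\CC^*$ act on a variety, and let $\LL$ be a local system on an
invariant smooth open subset. If the monodromy of $\LL$ along the orbit maps
is trivial, then $\LL$ and its intermediate extension are equivariant. We
apply this to the action of $\CC^*$ on $\Sym^n\CC$ through the $m$-th power,
and restrict to the circle $T$.

Let $T$ act with finite stabilizers on a compact semialgebraic set $\Sigma$,
and let $\F$ be an equivariant constructible complex of $\CC$-vector spaces.
There is a Gysin sequence
\[
 \cdots\to H_T^{k-2}(\Sigma,\F)\to H_T^k(\Sigma,\F)\to H^k(\Sigma,\F)\to\cdots .
\]
The map from the Borel construction to $\Sigma/T$ has the classifying spaces
of the stabilizers as fibres. Since finite groups have no higher complex
cohomology, its Leray spectral sequence reads
\[
 H^p(\Sigma/T,\mathcal H^q)\Longrightarrow H_T^{p+q}(\Sigma,\F),
\]
where $\mathcal H^q$ has the stalk $H^q(\F)_D^{T_D}$ at the orbit of $D$.

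\item[(A4)] For a constructible function $\varphi$ on a complex variety put
$\int\varphi\,d\chi=\sum_v\chi(\varphi^{-1}(v))\,v$. The Euler characteristic
of a constructible sheaf on a compact variety is the integral of the dimension
of its stalks. For a morphism $\pi$ with finite fibres,
\[
 \int\pi^*\varphi\,d\chi=\int|\pi^{-1}(y)|\,\varphi(y)\,d\chi(y).
\]
\end{itemize}

\end{document}
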